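\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarksnumbered, plainpages]{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iL}{\sqrt{-1}\Lambda_{\omega}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Higgs bundles over non-compact Gauduchon manifolds]
{A short proof of the Donaldson-Uhlenbeck-Yau theorem for Higgs bundles over non-compact Gauduchon manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Mathematics Subject Classification:} 53C07; 32L05; 58J05.}

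\begin{abstract}
We give a short elliptic proof of the theorem of C.~Zhang, P.~Zhang and X.~Zhang on Hermitian-Einstein metrics for analytically stable Higgs bundles over non-compact Gauduchon manifolds. Two of their hypotheses on the base manifold are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,g)$ be a connected Hermitian manifold of complex dimension $n$ with fundamental form $\omega$. One calls it Gauduchon when $\partial\bar\partial\omega^{n-1}=0$. We write $\Delta=\iL\partial\bar\partial$ on functions, and integrals over $X$ are taken against $\omega^n/n!$. A Higgs bundle $(E,\bar\partial_E,\theta)$ of rank $r$ consists of a holomorphic vector bundle and a holomorphic $\End(E)$-valued $(1,0)$-form $\theta$ with $\theta\wedge\theta=0$. We put $\bar\partial_\theta=\bar\partial_E+\theta$. For a Hermitian metric $H$ on $E$ with Chern curvature $F_H$, the Hitchin-Simpson curvature $F_{H,\theta}$ has contraction
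\[
\Lambda_\omega F_{H,\theta}=\Lambda_\omega(F_H+[\theta,\theta^{*_H}]),
\]
and $H$ is Hermitian-Einstein if $\iL F_{H,\theta}$ is a constant multiple of $\Id_E$.

Over a compact K\"ahler manifold, stable bundles carry such metrics by the work of Narasimhan-Seshadri \cite{NS}, Donaldson \cite{Don} and Uhlenbeck-Yau \cite{UY}. Hitchin \cite{Hit} and Simpson \cite{Sim} added the Higgs field, and Buchdahl \cite{Bu} and Li-Yau \cite{LY} treated compact Gauduchon manifolds (see also \cite{LT}). Other constructions in the compact case have appeared recently \cite{CSZ,FXYY,WYY}. For a non-compact base, Simpson introduced the following conditions.

\medskip

{\bf Assumption 1.} $\Vol(X)<+\infty$.

{\bf Assumption 2.} $\Delta\phi$ is bounded for some exhaustion function $\phi\geq0$.

{\bf Assumption 3.} Every bounded positive function $f$ with $\Delta f\geq-b$ obeys
\[
\sup_Xf\leq C(b)\,a\Big(\int_Xf\Big),
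\]
where $a:[0,+\infty)\to[0,+\infty)$ is a fixed increasing function such that $a(0)=0$ and $a(x)=x$ for $x>1$. If such an $f$ has $\Delta f\geq0$, then $\Delta f=0$.

\medskip

Let $K$ be a Hermitian metric on $E$ with $\sup_X|\Lambda_\omega F_{K,\theta}|_K<+\infty$. A saturated Higgs subsheaf $V\subset E$, with $K$-orthogonal projection $\pi$, has the analytic degree
\[
\deg_\omega(V,K)=\int_X\Big(\tr(\pi\iL F_{K,\theta})-|\bar\partial_\theta\pi|_K^2\Big).
\]
The Higgs bundle is $K$-analytically stable (semi-stable) when
\[
\frac{\deg_\omega(V,K)}{\rank V}<(\leq)\ \frac{\deg_\omega(E,K)}{r}
\]
for all such $V$ with $0<\rank V<r$. Set
\[
\lambda=\frac{\deg_\omega(E,K)}{r\Vol(X)},\qquad \Phi(H)=\iL F_{H,\theta}-\lambda\cdot\Id_E .
\]

C.~Zhang, P.~Zhang and X.~Zhang \cite[Theorem 1.1]{ZZZ} proved the next theorem under the additional hypotheses that Assumption 2 holds and that $|\mathrm{d}\omega^{n-1}|_g\in L^2(X)$. Our aim is to give a simpler proof.

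\begin{thm}\label{thm1}
Let $(X,g)$ be a non-compact Gauduchon manifold for which Assumptions 1 and 3 hold. Let $(E,\bar\partial_E,\theta)$ be a Higgs bundle on $X$, and $K$ a Hermitian metric with $\sup_X|\Lambda_\omega F_{K,\theta}|_K<+\infty$. If the Higgs bundle is $K$-analytically stable, then it has a Hermitian metric $H$ such that
\[
\iL(F_H+[\theta,\theta^{*_H}])=\lambda\cdot\Id_E,
\]
$H$ and $K$ are mutually bounded, and $\bar\partial_\theta(\log K^{-1}H)\in L^2$.
\end{thm}

Simpson \cite{Sim} solved the trace-free part of this equation for K\"ahler $X$. The closest later results also concern the trace-free part. Mochizuki \cite{Mo} solved it on K\"ahler manifolds under a weighted variant of Assumption 3. C.~Zhang and X.~Zhang \cite{ZZ} extended this to Gauduchon manifolds, already without Assumption 2 or the condition on $\mathrm{d}\omega^{n-1}$. Wu and Zhang \cite{WZ} treated complements of closed sets in compact manifolds. The proofs in \cite{Mo,ZZZ,ZZ,WZ} start from Dirichlet problems that are solved by a heat flow. Stability then enters through Simpson's analysis of the limit of $\log h/\|\log h\|$, where $h=K^{-1}H$. In that analysis one proves a family of integral inequalities for functions of two eigenvalues, shows that the limit has constant eigenvalues, builds a filtration, and finds a destabilizing term in it.

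From \cite{ZZZ} we keep the plan of solving the Uhlenbeck-Yau perturbed equation
\begin{equation}\label{eq}
\Phi(H)+\eps\log h=0,\qquad h=K^{-1}H,
\end{equation}
on all of $X$ and letting $\eps\to0$. The steps are carried out differently.

First, we solve \eqref{eq} by the Leray-Schauder theorem after multiplying the nonlinear terms by a cut-off function. No flow, linearization or nonlinear boundary estimate occurs. The only derivative estimate is an interior one, and it comes from a Liouville theorem with a proof of a few lines, in place of a Bochner formula.

Second, the global analysis rests on one identity. For a constant $t>0$ let $p=t(t+h)^{-1}$ and $q=\Id_E-p$. Then
\begin{equation}\label{key}
\Delta\log\det(t+h)=\big|p^{-1/2}(\bar\partial_\theta p)\,q^{-1/2}\big|_K^2+\tr\big(q\,(\Phi(K)-\Phi(H))\big).
\end{equation}
If the solutions of \eqref{eq} are unbounded, an averaging argument selects values of $t$ for which $p$ itself converges to a projection. The weights $p^{-1/2}$ and $q^{-1/2}$ force this projection to be weakly holomorphic, and the integral of \eqref{key} says that it destabilizes.

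Third, the trace of the equation is handled together with the rest. The Poisson equation and the conformal change of $K$ used in \cite{ZZZ} are therefore unnecessary.

The same argument yields the semi-stable result \cite[Theorem 1.2]{ZZZ}, again with fewer hypotheses.

\begin{thm}\label{thm2}
Let $X$, $(E,\bar\partial_E,\theta)$ and $K$ be as in Theorem \ref{thm1}, with stability weakened to semi-stability. Then for each $\delta>0$ some Hermitian metric $H$, mutually bounded with $K$, satisfies $\sup_X|\Phi(H)|_H<\delta$.
\end{thm}

Besides linear elliptic theory, we quote only the Leray-Schauder theorem and the regularity theorem for weakly holomorphic subbundles. The latter is used in the same way in \cite{Sim,ZZZ,ZZ}. Several ideas have earlier sources. Obtaining the projection from bounded functions of $h$ goes back to \cite{UY}, where a double limit of powers of $h$ is taken. Identity \eqref{key} is the classical Chern-Weil formula for the diagonal in $(E,tK)\oplus(E,H)$. Rescaling was used for $C^1$-estimates in \cite[Lemma 19]{Don} and \cite[Lemma 6.4]{Sim}, for metrics already known to converge uniformly. The joint subharmonicity of a metric and its dual appears in \cite{CS}, and Lemma \ref{liouville} is an elementary analogue of Liouville theorems for harmonic maps \cite{HJW}. For the Riemannian Laplacian, the link between Green's formula and stochastic completeness, which underlies Lemma \ref{green}, is studied in \cite{GM}.

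Section 2 contains the pointwise formulas, including \eqref{key}, and the two quoted theorems. The gradient estimate is proved in Section 3 and a Green formula in Section 4. Equation \eqref{eq} is solved in Section 5, and Section 6 proves Theorems \ref{thm1} and \ref{thm2}.

\section{Preliminary results}

From now on $X$, $(E,\bar\partial_E,\theta)$ and $K$ are as in Theorem \ref{thm1}, but stability is not assumed. Adjoints, norms and inequalities between endomorphisms refer to $K$, with $|u|^2=\tr(uu^*)$. A real number also stands for that multiple of $\Id_E$. We denote by $\Herm(E)$ the real bundle of self-adjoint endomorphisms and by $\nabla=\partial_K+\bar\partial_E$ the Chern connection of $K$. We have
\[
B:=\sup_X|\Phi(K)|<+\infty,\qquad \int_X\tr\Phi(K)=0 .
\]
We fix relatively compact open sets $X_j$ with smooth boundary such that $\overline X_j\subset X_{j+1}$ and $\bigcup X_j=X$. Regular sublevel sets of any smooth exhaustion function will do.

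On $\End(E)$-valued forms we have the graded derivations
\[
D''=\bar\partial_\theta=\bar\partial_E+[\theta,\cdot\,],\qquad D'=\partial_K+[\theta^*,\cdot\,].
\]
For a section $u$ of $\End(E)$ define
\[
\Box u=\tfrac12\iL(D'D''u-D''D'u).
\]
At a given point, take holomorphic coordinates with $\omega=\sqrt{-1}\sum \mathrm{d}z^j\wedge \mathrm{d}\bar z^j$ and write $\theta=\sum\theta_j\mathrm{d}z^j$. Then
\begin{align*}
\iL D'D''u&=\sum_j\big(\nabla_j\nabla_{\bar j}u-[\theta_j^*,[\theta_j,u]]\big),\\
-\iL D''D'u&=\sum_j\big(\nabla_{\bar j}\nabla_ju-[\theta_j,[\theta_j^*,u]]\big).
\end{align*}
The first line minus the second is $[\Phi(K),u]$, and for $u=u^*$ the two lines are adjoint to each other. Thus $\Box$ acts on $\Herm(E)$, in a local frame it equals $\Delta$ up to terms of lower order, and
\begin{equation}\label{box}
\tr\Box u=\Delta\tr u,\qquad \iL D''D'u=-\Box u+\tfrac12[\Phi(K),u].
\end{equation}

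Let $D_ju=\nabla_{\bar j}u$ and $D_{n+j}u=[\theta_j,u]$ be the $2n$ components of $D''u$. For $u=u^*$,
\[
D'u=\sum_{j=1}^n\big((D_ju)^*\mathrm{d}z^j-(D_{n+j}u)^*\mathrm{d}\bar z^j\big).
\]
For self-adjoint $u$ and $v$ the Leibniz rule therefore gives
\begin{equation}\label{leibniz}
\Box(uv)=(\Box u)v+u\,\Box v+\sum_{\alpha=1}^{2n}\big(D_\alpha u\,(D_\alpha v)^*+(D_\alpha u)^*D_\alpha v\big).
\end{equation}
For positive definite $h$ we set
\[
Q(h)=-\iL(D''h\wedge h^{-1}D'h)=\sum_{\alpha=1}^{2n}(D_\alpha h)\,h^{-1}(D_\alpha h)^*\geq0 .
\]

\begin{lem}\label{formulas}
For every Hermitian metric $H=Kh$,
\begin{gather}
\Box h=Q(h)+\tfrac12\big(h\Phi(K)+\Phi(K)h\big)-h\Phi(H),\label{f1}\\
\Box(h^{-1})\geq h^{-1}\big(Q(h)-\Box h\big)h^{-1},\label{f2}\\
\Delta\log\det h=\tr\big(\Phi(K)-\Phi(H)\big)=\tr\big(h^{-1}(\Box h-Q(h))\big).\label{f3}
\end{gather}
\end{lem}

\begin{proof}
Since $F_H=F_K+\bar\partial_E(h^{-1}\partial_Kh)$ and $\theta^{*_H}=\theta^*+h^{-1}[\theta^*,h]$, we have the standard formula
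\[
\Phi(H)=\Phi(K)+\iL D''(h^{-1}D'h)
\]
(cf. \cite[Lemma 3.1]{Sim}). Its trace is the first equality of \eqref{f3}. Multiplying it by $h$ gives $h\Phi(H)=h\Phi(K)+\iL D''D'h+Q(h)$, which is \eqref{f1} by \eqref{box}. The second equality of \eqref{f3} follows from \eqref{f1}. Finally, \eqref{leibniz} with $u=h$, $v=h^{-1}$ and $D_\alpha v=-h^{-1}(D_\alpha h)h^{-1}$ reads
\[
h\,\Box(h^{-1})\,h=Q(h)-\Box h+\sum_\alpha(D_\alpha h)^*h^{-1}D_\alpha h ,
\]
and the last sum is non-negative.
\end{proof}

By \eqref{f1}, the perturbed equation \eqref{eq} is equivalent to
\begin{equation}\label{eqN}
\Box h=N_\eps(h):=Q(h)+\tfrac12\big(h\Phi(K)+\Phi(K)h\big)+\eps h\log h .
\end{equation}

\begin{prop}\label{identity}
Let $H=Kh$ be a Hermitian metric and $t>0$ a constant. Put
\begin{equation}\label{pq}
p=t(t+h)^{-1},\qquad q=1-p=h(t+h)^{-1},\qquad \beta=p^{-1/2}(D''p)\,q^{-1/2}.
\end{equation}
Then $\Delta\log\det(t+h)=|\beta|^2+\tr\big(q(\Phi(K)-\Phi(H))\big)$.
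\end{prop}

\begin{proof}
Apply \eqref{f3} to $t+h$, and substitute \eqref{f1} for $\Box(t+h)=\Box h$. This gives
\[
\Delta\log\det(t+h)=\tr\big((t+h)^{-1}(Q(h)-Q(t+h))\big)+\tr\big(q(\Phi(K)-\Phi(H))\big).
\]
As $h^{-1}-(t+h)^{-1}=th^{-1}(t+h)^{-1}$, the first term on the right equals
\[
t\,\big|(t+h)^{-1/2}(D''h)\,h^{-1/2}(t+h)^{-1/2}\big|^2 .
\]
This is $|\beta|^2$, because $D''p=-t(t+h)^{-1}(D''h)(t+h)^{-1}$.
\end{proof}

We close the section with the two quoted results. The first is the homotopy invariance of the Leray-Schauder degree.

\begin{thm}[\cite{LS}]\label{LS}
Let $\mathcal U$ be a bounded open subset of a Banach space $\mathcal B$, let $h_0\in\mathcal U$, and let $T:\overline{\mathcal U}\to\mathcal B$ be continuous with relatively compact image. If $h\neq h_0+\tau T(h)$ for all $h\in\partial\mathcal U$ and $\tau\in[0,1]$, then $h=h_0+T(h)$ for some $h\in\mathcal U$.
\end{thm}

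\begin{thm}[\cite{UY}; see also \cite{Po}]\label{UY}
Let $\pi\in L^2_{1,loc}(\End(E))$ satisfy $\pi=\pi^*=\pi^2$ and $(1-\pi)\bar\partial_E\pi=0$ almost everywhere. Then there is a saturated coherent subsheaf $V\subset E$ such that, off an analytic set of codimension at least two, $V$ is a subbundle and $\pi$ agrees almost everywhere with the orthogonal projection onto it.
\end{thm}

This theorem is local on $X$, and it is applied to non-compact manifolds in \cite[Section 5]{Sim}. If also $(1-\pi)\theta\pi=0$, then $V$ is a Higgs subsheaf: the induced map $V\to(E/V)\otimes\Omega^1_X$ vanishes generically, and $E/V$ is torsion-free.

\section{The gradient estimate on Hermitian manifolds}

\begin{lem}\label{liouville}
Let $k$ be a continuous map from $\mathbb C^n$ to the positive definite Hermitian $r\times r$ matrices, with $k$ and $k^{-1}$ bounded. If $v^*kv$ and $v^*k^{-1}v$ are subharmonic for every $v\in\mathbb C^r$, then $k$ is constant.
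\end{lem}

\begin{proof}
The mean of $k$ over the ball $B_R(x)$ increases with $R$ to a matrix $k_0\geq k(x)$. Since $k$ is bounded, $k_0$ does not depend on $x$. So $k_0-k\geq0$, and the means of $|k_0-k|\leq\tr(k_0-k)$ tend to zero. The same then holds for the means of $k^{-1}-k_0^{-1}=k^{-1}(k_0-k)k_0^{-1}$. The mean value inequality for $k^{-1}$ now gives $k^{-1}\leq k_0^{-1}$, that is, $k\geq k_0$. Hence $k=k_0$.
\end{proof}

\begin{prop}\label{gradient}
Let $U\subset X$ be open, $Y\subset U$ compact and $A\geq1$. There is a constant $C$ such that $\sup_Y|\nabla h|\leq C$ for every smooth section $h$ of $\Herm(E)$ over $U$ with
\begin{equation}\label{ineq}
A^{-1}\leq h\leq A,\qquad -A\leq\Box h\leq Q(h)+A .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{f2}, such an $h$ also satisfies $\Box(h^{-1})\geq-A^3$. Take a closed coordinate ball $\{|z|\leq1\}\subset U$ with a unitary frame of $E$, and view $h$ as a matrix function. It suffices to bound $(1-|z|)|\mathrm{d}h|$, where $|\mathrm{d}h|$ is the Euclidean norm.

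Suppose that $h_i$ satisfy \eqref{ineq} and that $R_i=\max\,(1-|z|)|\mathrm{d}h_i|\to+\infty$. Let the maximum be attained at $z_i$; we may assume $z_i\to z_\infty$. Put
\[
\rho_i=\frac{1-|z_i|}{R_i}\to0,\qquad k_i(w)=h_i(z_i+\rho_iw)\quad\text{for }|w|\leq R_i/2 .
\]
On this ball $1-|z_i+\rho_iw|\geq(1-|z_i|)/2$. Hence $|\mathrm{d}k_i|\leq2$, while $|\mathrm{d}k_i(0)|=1$. Let
\[
L_i=g^{j\bar l}(z_i+\rho_iw)\frac{\partial^2}{\partial w^j\partial\bar w^l}.
\]
The gradient bound on $k_i$ shows that, uniformly on the ball,
\[
\rho_i^2\,\Box h_i=L_ik_i+O(\rho_i),\qquad \rho_i^2\,\Box(h_i^{-1})=L_i(k_i^{-1})+O(\rho_i),\qquad \rho_i^2Q(h_i)=O(1).
\]
Therefore, with $C$ independent of $i$,
\[
-C\rho_i\leq L_ik_i\leq C,\qquad L_i(k_i^{-1})\geq-C\rho_i .
\]
By the interior $L^{4n}_2$-estimate, $k_i$ is locally bounded in $C^{1,1/2}$. So a subsequence converges in $C^1_{loc}(\mathbb C^n)$ to some $k$ with $A^{-1}\leq k\leq A$ and $|\mathrm{d}k(0)|=1$. The coefficients of $L_i$ converge in $C^\infty_{loc}$ to the constants $g^{j\bar l}(z_\infty)$. After a linear change of coordinates, $k$ thus satisfies the hypotheses of Lemma \ref{liouville}. Then $k$ is constant, contradicting $|\mathrm{d}k(0)|=1$.
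\end{proof}

\begin{cor}\label{compact}
Let $\eps_j\in[0,1]$ converge to $\eps$, and let $h_j$ be a smooth positive definite solution of $\Box h_j=N_{\eps_j}(h_j)$ on $X_j$. If $|\log h_j|$ is bounded uniformly in $j$, then a subsequence converges in $C^\infty_{loc}$ to a solution of $\Box h=N_\eps(h)$ on $X$.
\end{cor}

\begin{proof}
The $h_j$ satisfy \eqref{ineq} with a common $A$. So $\nabla h_j$, and hence $\Box h_j$, are locally uniformly bounded. The interior $L^{4n}_2$-estimate and the Schauder estimates then bound all derivatives locally.
\end{proof}

\section{Green's formula on the non-compact manifold}

The Gauduchon condition is used only in this section, through the fact that
\begin{equation}\label{stokes}
\int_X\Delta u=\int_X\sqrt{-1}\,u\,\frac{\partial\bar\partial\omega^{n-1}}{(n-1)!}=0\qquad\text{for }u\in C_c^\infty(X).
\end{equation}

\begin{lem}\label{green}
Let $f\in C^\infty(X)$ be bounded, with $\Delta f$ bounded from below. Then $\Delta f$ is integrable and $\int_X\Delta f\leq0$. If $\Delta f$ is bounded, then $\int_X\Delta f=0$.
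\end{lem}

\begin{proof}
Solve $\Delta w_j=w_j$ in $X_j$ with $w_j=1$ on $\partial X_j$. The maximum principle gives $0\leq w_j\leq1$, so a subsequence converges in $C^\infty_{loc}$ to a function $w$ with $0\leq w\leq 1$ and $\Delta w=w$. The last part of Assumption 3, applied to $1+w$, shows that $w=0$.

We may assume $0\leq f\leq1$. Choose a smooth convex function $\eta$ with $\eta=0$ on $(-\infty,-2]$ and $\eta'=1$ on $[-1,+\infty)$. Since $f-4w_j\leq-3$ on $\partial X_j$, the function $\eta(f-4w_j)$ has compact support in $X_j$. By \eqref{stokes} and convexity,
\[
0=\int_{X_j}\Delta\big(\eta(f-4w_j)\big)\geq\int_{X_j}\eta'(f-4w_j)\,(\Delta f-4w_j).
\]
The last integrands, extended by zero, are uniformly bounded from below and converge pointwise to $\Delta f$. As the volume is finite, Fatou's lemma proves the first assertion. For the second, apply the first to $f$ and $-f$.
\end{proof}

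\section{Solvability of the perturbed equation}

Throughout this section $0<\eps\leq1$ and $C_0=\sqrt r\,(rB+\log2r)$.

\begin{prop}\label{dirichlet}
Let $M$ be one of the sets $X_j$, and let $\chi\in C_c^\infty(M)$ with $0\leq\chi\leq1$. There is a smooth positive definite section $h$ of $\Herm(E)$ over $\overline M$ such that
\[
\Box h=\chi N_\eps(h),\qquad h|_{\partial M}=1,\qquad |\log h|\leq C_0/\eps .
\]
\end{prop}

\begin{proof}
{\it Step 1. The linear problem.} If $u$ is self-adjoint and $\Box u=0$, then $\Delta\tr u^2=2|D''u|^2\geq0$ by \eqref{box} and \eqref{leibniz}. If also $u|_{\partial M}=0$, then $u=0$ by the maximum principle. The Dirichlet problem for $\Box$ on $\Herm(E)$ has index zero, because $\Box+\frac12\nabla^*\nabla$ has order at most one. So for each continuous section $\psi$ of $\Herm(E)$ over $\overline M$ there is a unique $G\psi\in L^{4n}_2$ with $\Box G\psi=\psi$ and $G\psi|_{\partial M}=0$, and
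\begin{equation}\label{linear}
\|G\psi\|_{C^{1,1/2}(\overline M)}\leq C\sup_M|\psi| .
\end{equation}

{\it Step 2. A priori bounds.} Let $\tau\in[0,1]$, and let $h\in C^1(\overline M)$ be a positive definite solution of
\begin{equation}\label{homotopy}
h=1+\tau\,G\big(\chi N_\eps(h)\big).
\end{equation}
By \eqref{linear} and Schauder theory $h$ is smooth, and $\Box h=\tau\chi N_\eps(h)$. Write $s=\log h$. From \eqref{box}, \eqref{f2} and $0\leq\tau\chi Q(h)\leq Q(h)$ we get
\[
\Delta\tr h\geq\tau\chi\tr\big(h(\Phi(K)+\eps s)\big),\qquad
\Delta\tr h^{-1}\geq-\tau\chi\tr\big(h^{-1}(\Phi(K)+\eps s)\big).
\]
Let $\mu$ be the largest absolute value of an eigenvalue of $s$. Adding the two inequalities,
\[
\Delta\tr\cosh s\geq\tau\chi\tr\big((\sinh s)(\Phi(K)+\eps s)\big)\geq\tau\chi\,(\eps\mu-rB)\sinh\mu .
\]
On the open set where $\tr\cosh s>r\cosh(rB/\eps)$ we have $\eps\mu>rB$, so $\Delta\tr\cosh s\geq0$ there. Since $\tr\cosh s=r$ on $\partial M$, the maximum principle shows that this set is empty. Thus $e^\mu\leq2re^{rB/\eps}$, and $|s|\leq C_0/\eps$.

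Now $h$ satisfies \eqref{ineq} on $M$ with $A$ independent of $h$ and $\tau$. Proposition \ref{gradient} bounds $\nabla h$ on the support of $\chi$. Hence $\chi N_\eps(h)$ is uniformly bounded, and \eqref{linear} gives $\|h\|_{C^1(\overline M)}\leq C_1$ with $C_1$ independent of $h$ and $\tau$.

{\it Step 3. Existence.} In $C^1(\overline M,\Herm(E))$ consider the bounded open set
\[
\mathcal U=\big\{h>0:\ \sup_M|\log h|<C_0/\eps+1,\ \ \|h\|_{C^1(\overline M)}<C_1+1\big\}.
\]
It contains $h_0=1$, and its closure consists of positive definite sections. By \eqref{linear}, the map $T(h)=G(\chi N_\eps(h))$ is continuous on $\overline{\mathcal U}$ with relatively compact image. By Step 2, equation \eqref{homotopy} has no solution on $\partial\mathcal U$. Theorem \ref{LS} provides a solution for $\tau=1$.
\end{proof}

\begin{thm}\label{perturbed}
For each $\eps\in(0,1]$, equation \eqref{eq} has a smooth solution $H_\eps=Kh_\eps$ on $X$ with $\eps|\log h_\eps|\leq C_0$.
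\end{thm}

\begin{proof}
Apply Proposition \ref{dirichlet} with $M=X_{j+1}$ and $\chi=1$ on $X_j$. The resulting sections solve \eqref{eqN} on $X_j$, and Corollary \ref{compact} lets us pass to the limit.
\end{proof}

\section{Proof of the theorems}

Fix solutions $h_\eps$ as in Theorem \ref{perturbed}, and write $s_\eps=\log h_\eps$.

\begin{lem}\label{integral}
There is a constant $C_2>0$, independent of $\eps$, such that $s=s_\eps$ satisfies
\begin{equation}\label{sup}
\int_X\tr s=0,\qquad \sup_X|s|\leq C_2\Big(1+\int_X|s|\Big).
\end{equation}
Moreover, for every $t>0$, the sections $p$ and $\beta$ attached to $h=h_\eps$ by \eqref{pq} satisfy
\begin{equation}\label{energy}
\int_X|\beta|^2\leq\int_X\tr(p\,\Phi(K))+\eps\int_X\tr(ps).
\end{equation}
\end{lem}

\begin{proof}
Set $\Theta=\Phi(K)-\Phi(H_\eps)=\Phi(K)+\eps s$, so that $|\Theta|\leq B+C_0$. By \eqref{f3} and Proposition \ref{identity},
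\[
\Delta\tr s=\tr\Theta,\qquad \Delta\log\det(t+h)=|\beta|^2+\tr(q\Theta).
\]
Both $\tr s$ and $\log\det(t+h)$ are bounded functions, and $0<q<1$. Lemma \ref{green} applied to the first function gives $\int_X\tr\Theta=0$, hence $\int_X\tr s=0$. Applied to the second, it gives
\[
\int_X|\beta|^2\leq-\int_X\tr(q\Theta)=\int_X\tr(p\Theta),
\]
which is \eqref{energy}.

Now take $t=1$ and
\[
f=2\log\det(1+h)-\tr s=\tr\log(2+2\cosh s)>0 .
\]
Then $|s|\leq f\leq\sqrt r\,|s|+r\log4$, and $\Delta f\geq\tr((2q-1)\Theta)\geq-\sqrt r\,(B+C_0)$. Since $a(x)\leq1+x$, Assumption 3 yields the inequality in \eqref{sup}.
\end{proof}

\begin{prop}\label{destabilize}
Let $\delta\geq0$ and $\eps_i\in(0,1]$. Suppose that $m_i=\sup_X|s_{\eps_i}|\to+\infty$ and $\eps_im_i\geq\delta$. Then there is a saturated Higgs subsheaf $V$ with $0<\rank V<r$ and
\[
\deg_\omega(V,K)-\frac{\rank V}{r}\deg_\omega(E,K)\geq\frac{\delta}{8C_2}.
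\]
\end{prop}

\begin{proof}
Write $h_i=h_{\eps_i}$ and $s_i=s_{\eps_i}$, and assume $m_i>1$.

{\it Step 1. The choice of $t$.} Since $\int_0^\infty x(t+x)^{-2}\mathrm{d}t=1$ for $x>0$, the endomorphisms in \eqref{pq} satisfy $\int_0^\infty\tr(pq)\,\mathrm{d}t/t=r$ at every point. Integrate over $X$ and restrict $t$ to $[1,m_i]$. We find $t_i\in[1,m_i]$ such that the sections $p_i,q_i,\beta_i$ attached to $(h_i,t_i)$ satisfy
\begin{equation}\label{gap}
\int_X\tr(p_iq_i)\leq\frac{r\Vol(X)}{\log m_i}\longrightarrow0 .
\end{equation}

For $t\geq1$ and $\sigma\in\mathbb R$ we have
\[
\frac{t\sigma}{t+e^\sigma}\leq\frac{\sigma-|\sigma|}{4}+1+\log t .
\]
Indeed, for $\sigma\leq0$ the left side is at most $\sigma/2$, and for $\sigma>0$ it is at most $1+\log t$ because $\sigma\leq\log t+e^\sigma/t$. Apply this to the eigenvalues of $s_i$ and use both parts of \eqref{sup}. For large $i$ we obtain
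\begin{equation}\label{negative}
\int_X\tr(p_is_i)\leq-\frac14\int_X|s_i|+r\Vol(X)(1+\log m_i)\leq-\frac{m_i}{8C_2}.
\end{equation}
So \eqref{energy} becomes
\begin{equation}\label{energy2}
\int_X|\beta_i|^2\leq\int_X\tr(p_i\Phi(K))-\frac{\delta}{8C_2}.
\end{equation}

{\it Step 2. The limit.} By \eqref{energy2}, $\beta_i$ is bounded in $L^2(X)$. We have
\begin{equation}\label{factor}
D''p_i=p_i^{1/2}\beta_i\,q_i^{1/2},\qquad 0<p_i<1,
\end{equation}
and $p_i$ is self-adjoint, so $|\partial_Kp_i|=|\bar\partial_Ep_i|\leq|\beta_i|$. Thus $p_i$ is bounded in $L^2_1$. After passing to a subsequence, $\beta_i\rightharpoonup\beta$ weakly in $L^2(X)$, and $p_i\to\pi$ weakly in $L^2_{1,loc}$ and almost everywhere. By dominated convergence, $p_i\to\pi$ in $L^1(X)$ as well.

Clearly $\pi=\pi^*$ and $0\leq\pi\leq1$, and \eqref{gap} gives $\pi^2=\pi$. Hence $p_i^{1/2}\to\pi$ and $q_i^{1/2}\to1-\pi$, boundedly and almost everywhere. We may therefore pass to the weak limit in \eqref{factor}:
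\[
D''\pi=\pi\beta(1-\pi).
\]
In particular $(1-\pi)D''\pi=0$, whose components of type $(0,1)$ and $(1,0)$ are
\[
(1-\pi)\bar\partial_E\pi=0,\qquad(1-\pi)\theta\pi=0 .
\]
By Theorem \ref{UY}, $\pi$ is the projection onto a saturated Higgs subsheaf $V$.

{\it Step 3. Rank and degree.} If $\rank V$ were $0$ or $r$, then $\pi$ would be $0$ or $1$, and $\int_X\tr(\pi s_i)=0$ by \eqref{sup}. This would give
\[
\Big|\int_X\tr(p_is_i)\Big|\leq m_i\int_X|p_i-\pi|=o(m_i),
\]
contrary to \eqref{negative}. So $0<\rank V<r$. Finally $|D''\pi|\leq|\beta|$, and \eqref{energy2} together with the weak lower semicontinuity of the $L^2$-norm gives
\[
\deg_\omega(V,K)-\frac{\rank V}{r}\deg_\omega(E,K)=\int_X\big(\tr(\pi\Phi(K))-|D''\pi|^2\big)\geq\frac{\delta}{8C_2}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
By stability and Proposition \ref{destabilize} with $\delta=0$, the numbers $\sup_X|s_\eps|$ are bounded independently of $\eps$. By Corollary \ref{compact}, $h_\eps$ converges along a sequence $\eps\to0$ to a smooth $h$ with $A^{-1}\leq h\leq A$ for some constant $A$, and $H=Kh$ satisfies $\Phi(H)=0$.

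It remains to check the integrability. The trace of \eqref{f1} gives
\[
\Delta\tr h=\tr Q(h)+\tr(h\Phi(K))\geq A^{-1}|D''h|^2-C ,
\]
so $D''h\in L^2$ by Lemma \ref{green}. Differentiating $\log h=\int_0^\infty\big((t+1)^{-1}-(t+h)^{-1}\big)\mathrm{d}t$, we get
\[
D''\log h=\int_0^\infty(t+h)^{-1}(D''h)(t+h)^{-1}\mathrm{d}t .
\]
Hence $|D''\log h|\leq A|D''h|$, and $\bar\partial_\theta(\log K^{-1}H)\in L^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Each $H_\eps$ is mutually bounded with $K$. Since $s_\eps$ is self-adjoint for both metrics, \eqref{eq} gives $|\Phi(H_\eps)|_{H_\eps}=\eps|s_\eps|$. If $\eps\sup_X|s_\eps|\geq\delta>0$ for all $\eps$, then Proposition \ref{destabilize} with $\eps_i=1/i$ contradicts semi-stability. So some $H_\eps$ has $\sup_X|\Phi(H_\eps)|_{H_\eps}<\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bu}
N.P. Buchdahl, Hermitian-Einstein connections and stable vector bundles over compact complex surfaces, Math. Ann. {\bf 280}(1988), 625-648.

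\bibitem{CSZ}
H.-D. Cao, X. Sun and Y. Zhang, The Hermitian-Yang-Mills iteration on stable bundles, arXiv:2606.20307.

\bibitem{CS}
R.R. Coifman and S. Semmes, Interpolation of Banach spaces, Perron processes, and Yang-Mills, Amer. J. Math. {\bf 115}(1993), 243-278.

\bibitem{Don}
S.K. Donaldson, Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles, Proc. London Math. Soc. {\bf 50}(1985), 1-26.

\bibitem{FXYY}
J. Fan, Z. Xiong, X. Yang and S.-T. Yau, Iterative construction of Hermitian-Einstein metrics on stable bundles, arXiv:2606.30121.

\bibitem{GM}
A. Grigor'yan and J. Masamune, Parabolicity and stochastic completeness of manifolds in terms of the Green formula, J. Math. Pures Appl. {\bf 100}(2013), 607-632.

\bibitem{HJW}
S. Hildebrandt, J. Jost and K.-O. Widman, Harmonic mappings and minimal submanifolds, Invent. Math. {\bf 62}(1980), 269-298.

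\bibitem{Hit}
N.J. Hitchin, The self-duality equations on a Riemann surface, Proc. London Math. Soc. {\bf 55}(1987), 59-126.

\bibitem{LS}
J. Leray and J. Schauder, Topologie et \'equations fonctionnelles, Ann. Sci. \'Ecole Norm. Sup. {\bf 51}(1934), 45-78.

\bibitem{LY}
J. Li and S.-T. Yau, Hermitian-Yang-Mills connection on non-K\"ahler manifolds, Mathematical aspects of string theory, 560-573, World Scientific, Singapore, 1987.

\bibitem{LT}
M. L\"ubke and A. Teleman, The Kobayashi-Hitchin correspondence, World Scientific, River Edge, NJ, 1995.

\bibitem{Mo}
T. Mochizuki, Kobayashi-Hitchin correspondence for analytically stable bundles, arXiv:1712.08978.

\bibitem{NS}
M.S. Narasimhan and C.S. Seshadri, Stable and unitary vector bundles on a compact Riemann surface, Ann. Math. {\bf 82}(1965), 540-567.

\bibitem{Po}
D. Popovici, A simple proof of a theorem by Uhlenbeck and Yau, arXiv:math/0311031.

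\bibitem{Sim}
C.T. Simpson, Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization, J. Amer. Math. Soc. {\bf 1}(1988), 867-918.

\bibitem{UY}
K.K. Uhlenbeck and S.-T. Yau, On the existence of Hermitian-Yang-Mills connections in stable vector bundles, Comm. Pure Appl. Math. {\bf 39S}(1986), S257-S293; note, ibid. {\bf 42}(1989), 703-707.

\bibitem{WYY}
M. Wang, X. Yang and S.-T. Yau, Existence of twisted Hermitian-Einstein metrics on unstable vector bundles, arXiv:2606.15102.

\bibitem{WZ}
D. Wu and X. Zhang, Hermitian-Einstein equations on noncompact manifolds, arXiv:2406.11449.

\bibitem{ZZZ}
C. Zhang, P. Zhang and X. Zhang, Higgs bundles over non-compact Gauduchon manifolds, arXiv:1804.08994.

\bibitem{ZZ}
C. Zhang and X. Zhang, Analytically stable Higgs bundles on some non-K\"ahler manifolds, arXiv:1907.05992.

\end{thebibliography}

\end{document}
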